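\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Amalgamation in Varieties of Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of Lie algebras has the amalgamation property if any two of its members can be embedded in a third over any common subalgebra. We classify the varieties of Lie algebras with this property over every commutative ring, and in particular the varieties of Lie rings. Over a field, finite or infinite, the only non-abelian one is the variety of all Lie algebras. This follows from a stronger result: a class of Lie algebras over a field which is closed under subalgebras and finite direct sums, and has the amalgamation property, either consists of abelian algebras or satisfies no non-trivial identity. Consequently, a homogeneous Lie algebra containing a copy of its own direct square is abelian or satisfies no non-trivial identity.
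\end{abstract}

\maketitle

\section{Introduction}

A class of algebras has the \emph{amalgamation property} if, whenever two of its members have a common subalgebra, they can be embedded in a third member by maps which agree on that subalgebra. An algebra is \emph{homogeneous} if every isomorphism between finitely generated (f.g.) subalgebras is the restriction of an automorphism. The two notions are linked by Fra\"iss\'e's Theorem \cite[Chapter 7]{Hodges}, and a basic problem for any kind of algebra is to find the varieties which have the amalgamation property (see the survey \cite{KMPT}). For groups this problem is raised in Hanna Neumann's book \cite{HNeumann}, and for associative rings it was treated by Volkov \cite{Volkov}.

For Lie algebras over a field, Shirshov \cite{Shirshov} proved in 1962 that the variety of all Lie algebras has the amalgamation property. Nilpotent Lie algebras can be amalgamated once they are equipped with a grading or a filtration \cite{Baudisch, DMRS}. In the other direction, Garc\'ia-Mart\'inez and Mancini \cite{GM}, adapting an example of B. H. Neumann for groups, gave an amalgam of solvable Lie algebras which lies in no solvable Lie algebra, and applied it to the solvable and nilpotent varieties. To our knowledge, the problem of finding all varieties of Lie algebras or Lie rings with the amalgamation property has remained open.

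The aim of this paper is to solve this problem over an arbitrary commutative ring. The main difficulty lies with finite fields. Examples such as that of \cite{GM} depend on an abelian ideal which is not central. Over an infinite field every non-abelian variety contains the Heisenberg algebra, and so supplies such an ideal. Over a finite field identities need not split into homogeneous components, and we do not know whether a non-abelian variety must contain any non-abelian solvable or finite algebra. The corresponding statement for groups is false, by a theorem of Ol'shanskii \cite{Olshanskii}. Our proof needs no such algebra. We instead use amalgamation to make the adjoint representation violate any given identity, by building a trajectory one step at a time. This last device is adapted from Ab\'ert's proof that separating permutation groups satisfy no law \cite{Abert}.

In Section 2 we collect the facts about Lie algebras that we need, and show that every non-abelian Lie algebra over a field is of one of two types. In Section 3 we introduce freeness relations on an amalgamation class, and show that a class which admits one satisfies no non-trivial identity. In Section 4 we construct a freeness relation for each of the two types. This gives our main result, Theorem \ref{main}, together with its consequences for varieties, quasivarieties and homogeneous Lie algebras over a field. Finally, in Section 5, we pass to a commutative ring. The varieties with the amalgamation property are listed in Theorem \ref{classification}, and each of them turns out to have the strong amalgamation property.

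\section{Basics of Lie algebras}

We refer to \cite{Bahturin, Jacobson} for the general theory. Throughout, $k$ denotes a field and $K$ a commutative ring with identity. We regard each module as an abelian Lie algebra, so that in particular $k$ is the one-dimensional Lie algebra over $k$. Direct sums are direct sums of Lie algebras, and we identify $A$ with the subalgebra $A\oplus 0$ of $A\oplus B$.

Let $L$ be a Lie algebra and $R\subseteq L$. We write $\langle R\rangle$ for the subalgebra generated by $R$, and
\[
C_L(R)=\{c\in L: [r,c]=0 \text{ for all } r\in R\}
\]
for the \emph{centralizer} of $R$. By the Jacobi identity, $C_L(R)$ is a subalgebra and is equal to $C_L(\langle R\rangle)$. The ideal of $L$ generated by an element $z$ is denoted $\id_L(z)$. If $L$ is generated by $a$ and $b$ then $[L,L]=\id_L([a,b])$.

A \emph{variety} is the class of all Lie algebras satisfying some set of identities $f=0$. Such an identity is \emph{non-trivial} if $f$ is a non-zero element of the free Lie algebra, and a class \emph{satisfies} it if all of its members do. A class is \emph{abelian} if it satisfies $[x,y]=0$.

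The free Lie algebra over $k$ on $t_1,\dots,t_n$ is the Lie subalgebra generated by $t_1,\dots,t_n$ in the free associative algebra \cite[Chapter V]{Jacobson}. Hence each of its elements has a unique expansion $f=\sum_w\alpha_w t_w$, where $w=i_1\cdots i_m$ runs over the words in the alphabet $\{1,\dots,n\}$, and $t_w=t_{i_1}\cdots t_{i_m}$. The following is immediate from the identity $[x,[g,h]]=[[x,g],h]-[[x,h],g]$.

\begin{lemma}\label{expansion}
Let $x,g_1,\dots,g_n$ be elements of a Lie algebra over $k$. Define $x_w$, for each word $w$, by $x_{\emptyset}=x$ and $x_{wi}=[x_w,g_i]$. If $f=\sum_w\alpha_wt_w$ lies in the free Lie algebra then
\[
[x,f(g_1,\dots,g_n)]=\sum_w\alpha_wx_w.
\]
\end{lemma}

\begin{theorem}[{\cite{Shirshov}; see also \cite[Section 3.1]{DMRS}}]\label{shirshov}
Let $B$ and $C$ be Lie algebras over a field with a common subalgebra $A$. Then $B$ and $C$ embed in a Lie algebra by maps which agree on $A$, and whose images intersect precisely in the image of $A$.
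\end{theorem}

The next lemma gives the two cases into which our proof divides.

\begin{lemma}\label{dichotomy}
Let $L$ be a non-abelian Lie algebra over $k$. Then at least one of the following holds:
\begin{enumerate}[label=(\Alph*), font=\normalfont]
\item there are linearly independent $d_0,e_0\in L\oplus L$ with $[d_0,e_0]=0$ and $e_0\in\id_{L\oplus L}(d_0)$;
\item there are $a,b\in L$ and a morphism $\langle a,[a,b]\rangle\to k$ sending $a$ to $0$ and $[a,b]$ to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some non-zero $u\in L$ lies in $[\id_L(u),L]$. The elements $d_0=(u,u)$ and $e_0=(u,0)$ commute and are linearly independent. The ideal generated by $d_0$ projects onto $\id_L(u)$ in the first coordinate, and so, bracketing with $L\oplus 0$, it contains $[\id_L(u),L]\oplus 0$. Hence it contains $e_0$, and (A) holds.

Now suppose that there is no such $u$. Choose $a,b\in L$ with $z=[a,b]\neq 0$, and let $M=\langle a,z\rangle$. A morphism $M\to k$ is the same as a linear form vanishing on $[M,M]$. Hence, if (B) fails, then $u=z-\lambda a$ lies in $[M,M]$ for some $\lambda\in k$. Since $M=\langle a,u\rangle$, and $[\id_L(u),L]$ is an ideal of $L$ containing $[u,a]$, we have
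\[
u\in[M,M]=\id_M([u,a])\subseteq[\id_L(u),L].
\]
Thus $u=0$, so that $\lambda a=[a,b]\neq 0$. But then $a$ is a non-zero element of $[\id_L(a),L]$, a contradiction.
\end{proof}

We say that $L$ has \emph{type} (A) or \emph{type} (B) accordingly.

\section{Properties of amalgamation}

Let $\cK$ be a class of Lie algebras, closed under isomorphism. We say that
\begin{enumerate}[label=(\arabic*)]
\item $\cK$ has the \emph{hereditary property} (HP) if every f.g. subalgebra of a member of $\cK$ is in $\cK$;
\item $\cK$ has the \emph{direct sum property} (DSP) if $A\oplus B\in\cK$ whenever $A,B\in\cK$;
\item $\cK$ has the \emph{amalgamation property} (AP) if, for all $A,B_1,B_2\in\cK$ and embeddings $f_i:A\to B_i$, there exist $D\in\cK$ and embeddings $g_i:B_i\to D$ with $g_1f_1=g_2f_2$;
\item $\cK$ has the \emph{strong amalgamation property} (SAP) if, in (3), we can also arrange that $g_1(B_1)\cap g_2(B_2)=g_1f_1(A)$.
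\end{enumerate}

\begin{example}\label{modules}
The class of all abelian Lie algebras over $K$ has SAP. We may take $D$ to be the quotient of $B_1\oplus B_2$ by the submodule $\{(f_1(a),-f_2(a)):a\in A\}$.
\end{example}

\begin{example}\label{age}
The \emph{age} of a Lie algebra $U$ is the class of f.g. Lie algebras which embed in $U$. It has HP, and if $U$ is homogeneous then it has AP. Indeed, after embedding $B_1$ and $B_2$ in $U$, we may match the two copies of $A$ by an automorphism of $U$, and take $D$ to be the subalgebra generated by the resulting copies of $B_1$ and $B_2$.
\end{example}

If a class has HP, DSP and AP then so does the class of its f.g. members, since $D$ can be replaced by $\langle g_1(B_1)\cup g_2(B_2)\rangle$. The two classes satisfy the same identities, and so nothing is lost by the following convention.

\begin{notation}
Until the end of Subsection \ref{typeB}, $\cK$ denotes a non-abelian class of f.g. Lie algebras over $k$ with HP, DSP and AP. Note that $k\in\cK$. An \emph{extension} of $A\in\cK$ is a member of $\cK$ which contains $A$ as a subalgebra.
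\end{notation}

Since $\cK$ may have uncountably many isomorphism types, it need not have a Fra\"iss\'e limit. The following restatement of AP serves in place of homogeneity.

\begin{lemma}\label{homog}
Let $A,B\in\cK$ and let $D$ be a f.g. subalgebra of $B$. Then every embedding of $D$ into $A$ extends to an embedding of $B$ into some extension of $A$.
\end{lemma}

\begin{proof}
Apply AP to the given embedding and the inclusion of $D$ in $B$, and identify $A$ with its image in the amalgam.
\end{proof}

\begin{definition}\label{freeness}
A \emph{freeness relation} on $\cK$ is a relation ``$x$ is free over $R$ in $A$'', where $A\in\cK$, $x\in A$ and $R$ is a finite subset of $A$, with the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item Some element of some member of $\cK$ is free over $\emptyset$.
\item If $x$ is free over $R$ in $A$, then $x$ is not in the linear span of $R$, and $x$ is free over $R$ in every extension of $A$.
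\item Let $x$ be free over $R$ in $A$, let $T$ be a finite subset of $A$ containing $R\cup\{x\}$, and let $y\in A$. Then there exist an extension $A'$ of $A$ and $c\in C_{A'}(R)$ such that $y+[x,c]$ is free over $T$ in $A'$.
\end{enumerate}
\end{definition}

Property (F3) allows us to change the action of an element on $x$ without changing its action on $R$. It takes the place of the separation hypothesis of \cite{Abert}.

\begin{proposition}\label{no identity}
If $\cK$ admits a freeness relation then it satisfies no non-trivial identity.
\end{proposition}

\begin{proof}
Let $f=\sum_w\alpha_wt_w$ be a non-zero element of the free Lie algebra on $t_1,\dots,t_n$. Order the words in $\{1,\dots,n\}$ first by length and then lexicographically. Each word has finitely many predecessors, and for words $u,w$ and a letter $i$ we have $ui<wi$ if and only if $u<w$.

We claim that, for each word $v$, there exist $A\in\cK$, elements $g_1,\dots,g_n\in A$ and elements $x_u\in A$ (for $u\leq v$) such that
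\begin{enumerate}[label=(\roman*)]
\item $x_u$ is free over $\{x_s:s<u\}$ in $A$, for each $u\leq v$;
\item $x_{uj}=[x_u,g_j]$ whenever $uj\leq v$.
\end{enumerate}
For the empty word we choose $A$ and $x_\emptyset$ by (F1), and let every $g_j$ be zero. Proceeding by induction, let $v=wi$, and suppose that the choices have been made for the immediate predecessor of $v$. Put
\[
R=\{x_u:u<w\},\qquad T=\{x_u:u<v\},\qquad y=[x_w,g_i].
\]
Then $x_w$ is free over $R$, and $T$ contains $R\cup\{x_w\}$. By (F3) there exist an extension $A'$ of $A$ and $c\in C_{A'}(R)$ such that $x_v:=y+[x_w,c]$ is free over $T$ in $A'$. Replace $A$ by $A'$ and $g_i$ by $g_i+c$, leaving the other $g_j$ unchanged. Then (i) holds by (F2), and $x_v=[x_w,g_i]$ for the new $g_i$. If $ui<v$ then $u<w$, so that $[x_u,c]=0$. Hence the earlier instances of (ii) are preserved, and the claim follows.

Now take $v$ to be the largest word with $\alpha_v\neq0$. By (i) and (F2), the elements $x_u$ with $u\leq v$ are linearly independent. By (ii) and Lemma \ref{expansion},
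\[
[x_\emptyset,f(g_1,\dots,g_n)]=\sum_{u\leq v}\alpha_ux_u\neq 0.
\]
Thus $A$ does not satisfy $f=0$.
\end{proof}

\section{The field case}

By Lemma \ref{dichotomy}, $\cK$ has a member of type (A) or of type (B). We construct a freeness relation in each case, from centralizers in the first and from linear forms in the second.

\subsection{Type (A)}

Throughout this subsection we suppose that $\cK$ has a member of type (A). By DSP there is then some $P\in\cK$ containing linearly independent commuting elements $d_0,e_0$ with $e_0\in\id_P(d_0)$.

We say that $x$ is \emph{separated from $R$ in $A$} if there exist an extension $A'$ of $A$ and $c\in C_{A'}(R)$ with $[x,c]\neq0$. The first lemma below is valid without the hypothesis on $P$.

\begin{lemma}\label{ideal}
Let $A\in\cK$, let $x\in A$, and let $R\cup\{x\}\subseteq T$ be finite subsets of $A$. Suppose that, for every extension $A'$ of $A$,
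\begin{equation}\label{star}
[[x,c],d]=0\quad\text{for all } c\in C_{A'}(R)\text{ and } d\in C_{A'}(T).
\end{equation}
Then $C_{A'}(R\cup\{x\})$ is an ideal of $C_{A'}(R)$ for every extension $A'$ of $A$.
\end{lemma}

\begin{proof}
Let $A'$ be an extension of $A$, let $c\in C_{A'}(R)$ and let $d\in C_{A'}(R\cup\{x\})$. Put $D=\langle R\cup\{x\}\rangle$, a subalgebra of $A$. The element $d'=(d,1)$ of $A'\oplus k$ centralizes $D$ and does not lie in $D$, so that $\langle D\cup\{d'\}\rangle=D\oplus kd'$. Hence there is an embedding
\[
D\oplus kd'\to A\oplus k
\]
which fixes $D$ pointwise and sends $d'$ to $(0,1)$. By Lemma \ref{homog} it extends to an embedding $\phi$ of $A'\oplus k$ into an extension $A''$ of $A\oplus k$.

Now $A''$ is an extension of $A$, the element $\phi(c)$ centralizes $\phi(R)=R$, and $\phi(d')=(0,1)$ centralizes $T$. Applying \eqref{star} in $A''$ gives
\[
\phi\big([[x,c],d]\big)=\phi\big([[x,c],d']\big)=[[x,\phi(c)],\phi(d')]=0.
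\]
Thus $[[x,c],d]=0$, and so
\[
[x,[c,d]]=[[x,c],d]+[c,[x,d]]=0.
\]
Since $[c,d]$ also centralizes $R$, it lies in $C_{A'}(R\cup\{x\})$, as required.
\end{proof}

\begin{lemma}\label{simple}
Let $A\in\cK$, let $x\in A$, and let $R$ be a finite subset of $A$. If $C_{A'}(R\cup\{x\})$ is an ideal of $C_{A'}(R)$ for every extension $A'$ of $A$, then $x$ is not separated from $R$ in $A$.
\end{lemma}

\begin{proof}
Let $A'$ be an extension of $A$ and let $c\in C_{A'}(R)$. We must show that $[x,c]=0$. In $A_1=A'\oplus k\oplus k$, let
\[
d=(0,0,1)\quad\text{and}\quad e=(c,1,0).
\]
These elements commute, centralize $R$, and are linearly independent modulo $\langle R\rangle$. Hence the subalgebra $\langle R\rangle\oplus(kd_0+ke_0)$ of $\langle R\rangle\oplus P$ has an embedding into $A_1$ which fixes $\langle R\rangle$ pointwise and sends $d_0$ to $d$ and $e_0$ to $e$. By Lemma \ref{homog} it extends to an embedding $\phi$ of $\langle R\rangle\oplus P$ into an extension $A_2$ of $A_1$.

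We have $\phi(P)\subseteq C_{A_2}(R)$, and so by hypothesis $\phi(P)\cap C_{A_2}(R\cup\{x\})$ is an ideal of $\phi(P)$. This ideal contains $d=\phi(d_0)$. Since $e_0\in\id_P(d_0)$, it also contains $e=\phi(e_0)$. Thus $[x,c]=[x,e]=0$.
\end{proof}

\begin{proposition}\label{free A}
If $\cK$ has a member of type {\rm(A)}, then separation is a freeness relation on $\cK$.
\end{proposition}

\begin{proof}
Any non-central element of a non-abelian member of $\cK$ is separated from $\emptyset$, and so (F1) holds.

For (F2), let $x$ be separated from $R$ in $A$, as witnessed by $c\in A'$. Since $c$ centralizes the span of $R$, the element $x$ is not in this span. If $A_1$ is any extension of $A$ then, by Lemma \ref{homog}, $A'$ embeds over $A$ in an extension of $A_1$. The image of $c$ shows that $x$ is separated from $R$ in $A_1$.

Suppose for contradiction that (F3) fails for $A,R,x,T$ and $y$. Let $A'$ be an extension of $A$, let $c\in C_{A'}(R)$ and let $d\in C_{A'}(T)$. Neither $y+[x,c]$ nor $y=y+[x,0]$ is separated from $T$ in $A'$, and so both commute with $d$. Subtracting, we obtain $[[x,c],d]=0$. Hence \eqref{star} holds in every extension of $A$. By Lemmas \ref{ideal} and \ref{simple}, $x$ is not separated from $R$ in $A$, a contradiction.
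\end{proof}

\subsection{Type (B)}\label{typeB}

We now suppose that $L\in\cK$ has type (B). Fix $a,b\in L$, put $z=[a,b]$, and let $\eta:\langle a,z\rangle\to k$ be a morphism with $\eta(a)=0$ and $\eta(z)=1$.

We say that $x$ is \emph{detected over $R$} if there is a morphism $\lambda:\langle R\cup\{x\}\rangle\to k$ which vanishes on $R$ and has $\lambda(x)=1$.

\begin{proposition}\label{free B}
If $\cK$ has a member of type {\rm(B)}, then detection is a freeness relation on $\cK$.
\end{proposition}

\begin{proof}
Every non-zero element is detected over $\emptyset$, which gives (F1). Property (F2) is clear, since the definition involves only $\langle R\cup\{x\}\rangle$.

Let $A,R,x,T$ and $y$ be as in (F3). Put $D=\langle R\cup\{x\}\rangle$, and let $\lambda:D\to k$ witness that $x$ is detected over $R$. As $\lambda$ vanishes on $[D,D]$, the map
\[
\iota:D\to D\oplus L,\qquad \iota(s)=(s,\lambda(s)a)
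\]
is an embedding. Let $C$ be the subalgebra of $D\oplus L$ generated by $\iota(D)$ and $(0,z)$. The second projection maps $C$ into $\langle a,z\rangle$. Following it by $\eta$, we obtain a morphism $\mu:C\to k$ which vanishes on $\iota(D)$ and sends $(0,z)$ to $1$.

By Lemma \ref{homog}, the embedding $\iota^{-1}:\iota(D)\to A$ extends to an embedding $\phi$ of $C$ into an extension $A_1$ of $A$. Then $E=A_1\oplus k$ is an extension of $A$, and
\[
C\to E,\qquad t\mapsto(\phi(t),\mu(t))
\]
is an embedding which also extends $\iota^{-1}$. By Lemma \ref{homog} again, this extends to an embedding $\psi$ of $D\oplus L$ into an extension $A'$ of $E$. Let $c=\psi(0,b)$. For each $s\in D$ we have
\[
[s,c]=\psi\big([\iota(s),(0,b)]\big)=\lambda(s)\,\psi(0,z).
\]
Hence $c\in C_{A'}(R)$, and $[x,c]=\psi(0,z)$ lies in $E$.

The projection of $E=A_1\oplus k$ onto $k$ vanishes on $A$ and sends $[x,c]$ to $\mu(0,z)=1$. It therefore vanishes on $T$ and sends $y+[x,c]$ to $1$. Thus $y+[x,c]$ is detected over $T$, and (F3) holds.
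\end{proof}

\subsection{Varieties and homogeneous Lie algebras}

Lemma \ref{dichotomy} and Propositions \ref{free A} and \ref{free B} show that a freeness relation always exists. By Proposition \ref{no identity}, applied to the f.g. members of the class, we have proved:

\begin{theorem}\label{main}
A class of Lie algebras over a field with HP, DSP and AP is either abelian or satisfies no non-trivial identity.
\end{theorem}

\begin{corollary}\label{field varieties}
Over any field, exactly three varieties of Lie algebras have the amalgamation property: the trivial variety, the variety of all abelian Lie algebras, and the variety of all Lie algebras.
\end{corollary}

\begin{proof}
These three varieties have AP by Example \ref{modules} and Theorem \ref{shirshov}. The first two are the only abelian varieties over a field. A non-abelian variety with AP satisfies no non-trivial identity by Theorem \ref{main}, and so contains every Lie algebra.
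\end{proof}

Theorem \ref{main} does not require closure under quotients, and so it also applies to quasivarieties and to ages.

\begin{corollary}
A non-abelian quasivariety of Lie algebras over a field with the amalgamation property contains every free Lie algebra.
\end{corollary}

\begin{proof}
By Theorem \ref{main}, each non-zero element of a free Lie algebra $F$ has non-zero image under some morphism to a member of the quasivariety. Hence $F$ embeds in a direct product of members.
\end{proof}

\begin{corollary}\label{homogeneous}
Let $U$ be a homogeneous Lie algebra over a field such that every f.g. subalgebra of $U\oplus U$ embeds in $U$. Then $U$ is abelian or satisfies no non-trivial identity.
\end{corollary}

\begin{proof}
The age of $U$ has HP and AP by Example \ref{age}, and has DSP by hypothesis.
\end{proof}

\begin{open}
Is there a non-abelian homogeneous Lie algebra over a finite field which satisfies a non-trivial identity?
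\end{open}

\section{Varieties over commutative rings}

Over a ring, the variety of all Lie algebras may fail to have AP, while other non-abelian varieties may have it. Given ideals $I\subseteq J$ of $K$, let $\cV(I,J)$ be the variety of those Lie algebras $L$ over $K$ for which
\[
IL=0\quad\text{and}\quad J[L,L]=0.
\]
We call the pair $(I,J)$ \emph{admissible} if the localization $(K/I)_\fm$ is a field for every maximal ideal $\fm$ of $K$ containing $J$. Equivalently, for each such $\fm$ and each $\mu\in\fm$, there exists $s\notin\fm$ with $s\mu\in I$.

\begin{proposition}\label{sufficient}
If $(I,J)$ is admissible then $\cV(I,J)$ has SAP.
\end{proposition}

\begin{proof}
Replacing $K$ by $K/I$, we may assume that $I=0$. Let $B,C\in\cV(0,J)$ have a common subalgebra $A$, and let $\fm$ be a maximal ideal of $K$. Since localization is exact, $A_\fm$ is a common subalgebra of $B_\fm$ and $C_\fm$.

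If $J\subseteq\fm$, then these are Lie algebras over the field $K_\fm=K/\fm$. By Theorem \ref{shirshov} they have a strong amalgam $D(\fm)$ over this field, and $D(\fm)\in\cV(0,J)$ since $JD(\fm)=0$. If $J\not\subseteq\fm$, then some element of $J$ is invertible in $K_\fm$, and so $B_\fm$ and $C_\fm$ are abelian. By Example \ref{modules} they have an abelian strong amalgam $D(\fm)$, which again lies in $\cV(0,J)$.

Let $D=\prod_\fm D(\fm)$. The induced morphisms $B\to D$ and $C\to D$ agree on $A$. They are injective, since an element of a module which vanishes in every localization is zero. If $b\in B$ has the same image as an element of $C$, then the image of $b$ in $B_\fm$ lies in $A_\fm$ for every $\fm$. Hence $b+A$ vanishes in every localization of the module $B/A$, and so $b\in A$.
\end{proof}

We turn to the converse. For a variety $\cV$ of Lie algebras over $K$, let
\begin{align*}
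I(\cV)&=\{\lambda\in K:\lambda L=0\text{ for all }L\in\cV\},\\
J(\cV)&=\{\lambda\in K:\lambda[L,L]=0\text{ for all }L\in\cV\}.
\end{align*}
Replacing $K$ by $K/I(\cV)$, it suffices to consider the case where $I(\cV)=0$. The free algebra of $\cV$ on one generator is then the module $K$, and so $\cV$ contains every abelian Lie algebra over $K$.

\begin{lemma}\label{residue}
Let $\cV$ be a variety with $I(\cV)=0$, and let $\fm$ be a maximal ideal containing $J=J(\cV)$. Then $\cV$ contains a non-abelian algebra $L$ with $\fm L=0$.
\end{lemma}

\begin{proof}
Let $F$ be the free algebra of $\cV$ on $x$ and $y$, and put $z=[x,y]$ and $F'=[F,F]=\id_F(z)$. The annihilator of $z$ in $K$ is $J$, and $JF'=0$. Since $\cV$ contains the abelian algebra $K\oplus K$, we have $F=Kx\oplus Ky\oplus F'$ as a module.

Suppose for contradiction that $F/\fm F$ is abelian. Then $z\in\fm F\cap F'=\fm F'$, say
\begin{equation}\label{relation}
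z=\mu_1f_1+\dots+\mu_rf_r\qquad(\mu_i\in\fm,\ f_i\in F').
\end{equation}

Suppose first that $\fm$ is a minimal prime over $J$, and let $\fn$ be the ideal generated by $\mu_1,\dots,\mu_r$. Since $\fn F'$ is an ideal of $F$ containing $z$, we have $F'=\fn F'$, and so $F'=\fn^jF'$ for all $j$. The maximal ideal of $(K/J)_\fm$ is nil and $\fn$ is finitely generated, so there exist $j$ and $s\notin\fm$ with $s\fn^j\subseteq J$. Then $sF'=s\fn^jF'=0$, giving $s\in J\subseteq\fm$, a contradiction.

Otherwise there is a prime $\fp$ with $J\subseteq\fp\subsetneq\fm$. The domain $K/\fp$ is not a field, and is therefore infinite. Each $f_i$ is a linear combination of Lie monomials in $x$ and $y$ of length at least two. Hence \eqref{relation} can be written as $h_2+\dots+h_d=0$, where $h_j$ is a linear combination of monomials of length $j$, and $h_2=(1-\mu)z$ for some $\mu\in\fm$. Applying the endomorphism $x\mapsto\lambda x$, $y\mapsto\lambda y$ of $F$ gives
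\[
\lambda^2h_2+\dots+\lambda^dh_d=0\quad\text{for every }\lambda\in K.
\]
Choose $\lambda_2,\dots,\lambda_d\in K$ which are distinct and non-zero modulo $\fp$. By Vandermonde's formula, $\Delta=\det(\lambda_i^j)_{2\leq i,j\leq d}$ is not in $\fp$. Multiplying by the adjugate matrix gives $\Delta h_2=0$, so that $\Delta(1-\mu)\in J\subseteq\fp$. As neither factor lies in $\fp$, this is again a contradiction.

We may thus take $L=F/\fm F$.
\end{proof}

\begin{lemma}\label{local}
Let $\cV$ be a variety with AP and $I(\cV)=0$, and let $\fm$ be a maximal ideal containing $J(\cV)$. Then:
\begin{enumerate}[label=(\roman*), font=\normalfont]
\item $\cV$ contains every Lie algebra over $K/\fm$;
\item $K_\fm$ is a field.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The members of $\cV$ annihilated by $\fm$ form a variety of Lie algebras over $K/\fm$. It has AP, since a subalgebra generated by two algebras annihilated by $\fm$ is itself annihilated by $\fm$. It is non-abelian by Lemma \ref{residue}, and so the result follows from Corollary \ref{field varieties}.

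(ii) Let $\mu\in\fm$, and suppose for contradiction that $\mu\notin\mu\fm$. Let $M$ be the abelian algebra $K/\mu\fm$, with generator $e=1+\mu\fm$. Then $\mu e$ spans a submodule isomorphic to $K/\fm$. By Lemma \ref{residue} there exist $L\in\cV$ and $a,b\in L$ with $\fm L=0$ and $[a,b]\neq0$, and $a$ also spans a submodule isomorphic to $K/\fm$. Amalgamate $M$ and $L$ so that $\mu e$ is identified with $a$. In the amalgam we have
\[
[a,b]=[\mu e,b]=[e,\mu b]=0,
\]
a contradiction. Hence $\mu=\mu\nu$ for some $\nu\in\fm$, so that $\mu$ is annihilated by $1-\nu\notin\fm$. Thus $\fm K_\fm=0$.
\end{proof}

\begin{theorem}[Classification Theorem]\label{classification}
Let $\cV$ be a variety of Lie algebras over a commutative ring $K$. Then the following are equivalent:
\begin{enumerate}[label=(\roman*), font=\normalfont]
\item $\cV$ has the amalgamation property;
\item $\cV$ has the strong amalgamation property;
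\item $\cV=\cV(I,J)$ for some ideals $I\subseteq J$ of $K$ such that $(K/I)_\fm$ is a field for every maximal ideal $\fm\supseteq J$.
\end{enumerate}
\end{theorem}

\begin{proof}
(iii) $\Rightarrow$ (ii) is Proposition \ref{sufficient}, and (ii) $\Rightarrow$ (i) is trivial.

(i) $\Rightarrow$ (iii). The trivial variety is $\cV(K,K)$, so let $\cV$ be non-trivial. As above we may assume that $I(\cV)=0$, and we put $J=J(\cV)$. The pair $(0,J)$ is admissible by Lemma \ref{local}(ii), and clearly $\cV\subseteq\cV(0,J)$.

Conversely, let $L\in\cV(0,J)$. The abelian algebra $L/[L,L]$ lies in $\cV$, and by Lemma \ref{local}(i) so does $L/\fm L$ for each maximal ideal $\fm\supseteq J$. It therefore suffices to show that the natural morphism
\[
L\to L/[L,L]\times\prod_{\fm\supseteq J}L/\fm L
\]
is injective. Let $z$ be a non-zero element of $[L,L]$, and let $\fm$ be a maximal ideal containing the annihilator of $z$. Then $\fm\supseteq J$. Suppose that $z=\mu_1w_1+\dots+\mu_rw_r$ with $\mu_i\in\fm$ and $w_i\in L$. By admissibility some $s\notin\fm$ annihilates every $\mu_i$, and so $sz=0$, contrary to the choice of $\fm$. Hence $z\notin\fm L$, as required.
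\end{proof}

A commutative ring is von Neumann regular if and only if its localizations at maximal ideals are fields. The annihilators $I(\cV)$ and $J(\cV)$ of the variety of all Lie algebras are both zero, and so we obtain the exact scope of Shirshov's theorem.

\begin{corollary}
The variety of all Lie algebras over $K$ has the amalgamation property if and only if $K$ is von Neumann regular.
\end{corollary}

Finally, we take $K=\mathbb{Z}$.

\begin{corollary}\label{rings}
The following varieties of Lie rings have the amalgamation property:
\begin{enumerate}[label=(\roman*), font=\normalfont]
\item the variety of all abelian Lie rings;
\item for each squarefree $d\geq1$ and each $m\geq 1$ coprime to $d$, the variety defined by the identities $dm\,x=0$ and $d\,[x,y]=0$.
\end{enumerate}
Conversely, every variety of Lie rings with the amalgamation property is one of these.
\end{corollary}

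\begin{proof}
Let $I=n\mathbb{Z}$ and $J=d\mathbb{Z}$, where $n,d\geq0$ and $d$ divides $n$. For a prime $p$, the ring $(\mathbb{Z}/n\mathbb{Z})_{(p)}$ is a field if and only if $p$ divides $n$ and $p^2$ does not. Hence if $n=0$ then $(I,J)$ is admissible precisely when $d=1$. If $n>0$ then $(I,J)$ is admissible precisely when $d$ is squarefree and coprime to $m=n/d$. The result follows from Theorem \ref{classification}.
\end{proof}

A member of the variety in (ii) is the direct sum of an abelian Lie ring of exponent dividing $m$ and, for each prime $p$ dividing $d$, an arbitrary Lie algebra over $\mathbb{F}_p$.

\begin{open}
Which quasivarieties of Lie rings have the amalgamation property?
\end{open}

\end{document}
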